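\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\adir}{a_{\rm dir}^{+-}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\large\bf Determining Penguin Pollution from Untagged $B\to\rho\rho$ Decays}

\bigskip
(Claude. Autonomous unpublished manuscript)

\bigskip
{\Large Abstract}
\end{center}

\noindent
The Gronau--London--Sinha--Sinha (GLSS) bound limits the penguin shift $2\theta$ in $B\to\pi\pi$ and $B\to\rho\rho$ in terms of three CP-averaged rates. We show that in $B\to\rho\rho$ it can be improved by using the untagged angular distributions of the same decays. Their CP-even terms give an optimal two-sided bound which contains the GLSS bound. For generic data the full distributions leave at most four values of $|2\theta|$, which we find in closed form. The direct asymmetry in $B^0\to\rho^+\rho^-$ then generically selects one of them. The isospin analysis can thus be completed without tagging $B^0\to\rho^0\rho^0$.

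\bigskip\bigskip

The angle $\alpha$ of the unitarity triangle is measured through mixing-induced CP violation in $b\to u\bar ud$ decays. Because of penguin contributions, the asymmetry in $B^0(t)\to\pi^+\pi^-$ or $\rho^+\rho^-$ yields $2\alpha+2\theta$ rather than $2\alpha$. The isospin analysis of Gronau and London \cite{GL} finds the shift $2\theta$ without hadronic input. Its most constraining application at present is to longitudinally polarized $\rho$ pairs \cite{CDDN,BelleII}.

This analysis needs flavour-tagged decays to two neutral mesons, which are hard to measure precisely \cite{neutral}. How much can be learned without them? Grossman and Quinn \cite{GQ} and Charles \cite{Charles} showed that CP-averaged rates give an upper bound on $|2\theta|$. Gronau, London, Sinha and Sinha \cite{GLSS} found the best bound of this kind, and noted that these rates give no lower bound. For $B\to\pi\pi$, where untagged decays measure only rates, this settles the question. The standard analysis of $B\to\rho\rho$ treats each polarization as a separate copy of the $\pi\pi$ problem \cite{CDDN}, and so has the same limitations.

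In this Letter we remove these limitations for $B\to\rho\rho$, by using the interference between polarizations in untagged decays. We first derive the exact range of $\theta$ allowed by the CP-even interference terms. It lies within the GLSS range and can exclude $\theta=0$. We then include the CP-odd amplitude and solve the isospin equations completely. For almost all data this gives at most four values of $|2\theta|$, each strictly below the GLSS limit. Finally, we show that the direct asymmetry in $B^0\to\rho^+\rho^-$, already an input to the GLSS bound, generically makes $|2\theta|$ unique. The longitudinal analysis leaves two values even when the direct asymmetry in $B^0\to\rho^0\rho^0$ is known.

The closest earlier result is due to Quinn and Silva \cite{QS}, who showed that the untagged $B^0\to\rho\pi$ Dalitz plot fixes most of the hadronic parameters of that decay. There the different charge modes interfere with one another. In $B\to\rho\rho$ they do not, and their relative phases must be reconstructed. Dalseno \cite{Dalseno} has proposed resolving the ambiguities of the $\rho\rho$ analysis through interference with $a_1\pi$, using tagged time-dependent data.

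Let us first recall the known bounds. Let $B^{+-}$, $B^{00}$ and $B^{+0}$ be the CP-averaged longitudinal rates. Let $\adir$ be the longitudinal direct asymmetry in $B^0\to\rho^+\rho^-$, and put $y=[1-(\adir)^2]^{1/2}$. The bounds of Refs.~\cite{GQ,Charles} are
\begin{equation}
y\cos2\theta\ge1-\frac{2B^{00}}{B^{+0}}\,,\qquad
y\cos2\theta\ge1-\frac{4B^{00}}{B^{+-}}\,.
\label{old}
\end{equation}
Both follow from the GLSS bound,
\begin{equation}
y\cos2\theta\ \ge\ g\equiv
\frac{\left(\frac12B^{+-}+B^{+0}-B^{00}\right)^2}{B^{+-}B^{+0}}-1\,.
\label{glss}
\end{equation}

We make the usual assumptions. Isospin is exact, and each mode is described by three transversity amplitudes with a common line shape, so that there is no $I=1$ component \cite{FLNQ}. We neglect $\Delta\Gamma$ and CP violation in mixing, and take equal numbers of $B$ and $\bar B$ mesons.

In terms of the two helicity angles and the angle $\chi$ between the decay planes, the decay amplitude is $\sum_\lambda f_\lambda A_\lambda$, where \cite{transversity}
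\begin{equation}
f_0=\cos\vartheta_1\cos\vartheta_2\,,\qquad
f_\parallel+if_\perp=\frac{1}{\sqrt2}\sin\vartheta_1\sin\vartheta_2\,e^{i\chi}\,.
\end{equation}
The $f_\lambda$ are real, since we absorb the customary factor $i$ into $A_\perp$. The $\bar B$ amplitude at the same angles is $\sum_\lambda\eta_\lambda f_\lambda\bar A_\lambda$, with $\eta_0=\eta_\parallel=1$ and $\eta_\perp=-1$. Here $\bar A_\lambda$ is $A_\lambda$ with its weak phases reversed. With $\tilde A_\lambda=e^{2i\gamma}\bar A_\lambda$, the isospin triangles for each polarization read
\begin{equation}
\begin{aligned}
A^{+-}_\lambda/\sqrt2&=m_\lambda+d_\lambda\,,&
A^{00}_\lambda&=c_\lambda-m_\lambda-d_\lambda\,,&
A^{+0}_\lambda&=c_\lambda\,,\\
\tilde A^{+-}_\lambda/\sqrt2&=m_\lambda-d_\lambda\,,&
\tilde A^{00}_\lambda&=c_\lambda-m_\lambda+d_\lambda\,,&
\tilde A^{-0}_\lambda&=c_\lambda\,.
\end{aligned}
\label{iso}
\end{equation}
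If $A^{+-}_\lambda/\sqrt2=T_\lambda e^{i\gamma}+P_\lambda e^{-i\beta}$, then $d_\lambda=-iP_\lambda e^{i\gamma}\sin\alpha$. Since the hadronic amplitudes are unknown, $c_\lambda$, $m_\lambda$ and $d_\lambda$ are arbitrary complex numbers. The shift is $2\theta=\arg(\tilde A_0^{+-}/A_0^{+-})$, so that
\begin{equation}
y\cos2\theta=\frac{|m_0|^2-|d_0|^2}{|m_0|^2+|d_0|^2}\,,\qquad
\adir+iy\sin2\theta=\frac{2m_0d_0^*}{|m_0|^2+|d_0|^2}\,.
\label{theta}
\end{equation}

The six products $f_\lambda f_\sigma$ are linearly independent. An untagged, time-integrated distribution therefore measures the real symmetric matrix
\begin{equation}
\tfrac12\re\left(A_\lambda A_\sigma^*+\eta_\lambda\eta_\sigma\bar A_\lambda\bar A_\sigma^*\right).
\end{equation}
We call this matrix $2M$ for $\rho^+\rho^-$, $N$ for $\rho^0\rho^0$ and $K$ for $\rho^\pm\rho^0$. Thus $2M_{00}=B^{+-}$, $N_{00}=B^{00}$ and $K_{00}=B^{+0}$. The entries that mix $\perp$ with $0$ or $\parallel$ are the untagged triple products \cite{TP}.

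These matrices have a geometrical meaning. Regard $\mathbb C^2$ as $\mathbb R^4$, and define the vectors
\begin{equation}
\begin{aligned}
U_\lambda&=(m_\lambda,d_\lambda)\,,&W_\lambda&=(c_\lambda,0)\qquad(\lambda=0,\parallel)\,,\\
U_\perp&=(d_\perp,m_\perp)\,,&W_\perp&=(0,c_\perp)\,.
\end{aligned}
\end{equation}
Substituting Eq.~(\ref{iso}) gives
\begin{equation}
M_{\lambda\sigma}=U_\lambda\cdot U_\sigma\,,\quad
K_{\lambda\sigma}=W_\lambda\cdot W_\sigma\,,\quad
N_{\lambda\sigma}=(W_\lambda-U_\lambda)\cdot(W_\sigma-U_\sigma)\,.
\end{equation}
It is convenient to trade $N$ for
\begin{equation}
H\equiv\tfrac12(M+K-N)\,,\qquad
H_{\lambda\sigma}=\tfrac12\left(U_\lambda\cdot W_\sigma+U_\sigma\cdot W_\lambda\right).
\label{H}
\end{equation}

From now on we use units in which $B^{+0}=1$. We assume that $c_\perp\neq0$ and that $c_\parallel/c_0$ is not real; the case of a real ratio is treated later. In all modes we replace the transverse amplitudes by
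\begin{equation}
A_1=\frac{A_\parallel-K_{0\parallel}A_0}{(K_{\parallel\parallel}-K_{0\parallel}^2)^{1/2}}\,,\qquad
A_2=\frac{A_\perp}{K_{\perp\perp}^{1/2}}\,.
\label{basis}
\end{equation}
This measured, real change of basis preserves Eqs.~(\ref{iso})--(\ref{H}) and makes $K=\one$. A common phase rotation of $c_\lambda,m_\lambda,d_\lambda$ has no effect. Conjugating all of them leaves every time-independent observable unchanged and reverses the sign of $\theta$. Up to this sign we may therefore set
\begin{equation}
c_0=1\,,\qquad c_1=i\,,\qquad c_2=e^{i\phi}\,.
\end{equation}
The phase $\phi$ is also measured: the difference of the $B^+$ and $B^-$ distributions gives $\re(c_0c_2^*)=\cos\phi$ and $\re(c_1c_2^*)=\sin\phi$.

We now derive the two-sided bound, which uses only the CP-even labels $0$ and $1$. For these labels Eq.~(\ref{H}) is equivalent to
\begin{equation}
m_0=H_{00}+i\mu\,,\qquad m_1=2H_{01}-\mu+iH_{11}\,,
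\label{m}
\end{equation}
with a single real unknown $\mu$. Since $g=2H_{00}^2/M_{00}-1$, Eq.~(\ref{theta}) becomes
\begin{equation}
y\cos2\theta=g+\frac{2\mu^2}{M_{00}}\,.
\label{gplus}
\end{equation}
The GLSS bound is the statement $\mu^2\ge0$. The interference terms constrain $\mu$ further, because the $2\times2$ matrix $D_{\lambda\sigma}=M_{\lambda\sigma}-\re(m_\lambda m_\sigma^*)$ must equal $\re(d_\lambda d_\sigma^*)$, and so must be positive semidefinite. Its entries are
\begin{equation}
\begin{aligned}
D_{00}&=M_{00}-H_{00}^2-\mu^2\,,\\
D_{11}&=M_{11}-H_{11}^2-(2H_{01}-\mu)^2\,,\\
D_{01}&=M_{01}-H_{00}(2H_{01}-\mu)-H_{11}\mu\,.
\end{aligned}
\end{equation}

The matrix $D+\mu^2\one$ is affine in $\mu$. Hence the smaller eigenvalue of $D$ is a concave function of $\mu$, and both eigenvalues tend to $-\infty$ as $|\mu|\to\infty$. For consistent data the allowed values therefore form an interval $[\mu_-,\mu_+]$. If $D$ is positive definite at some point, each eigenvalue has a zero on either side of that point. Where two such zeros coincide, $D$ vanishes and $\det D$ has a double root. Thus the quartic $\det D(\mu)$ has four real roots, counted with multiplicity, and $\mu_\pm$ are the middle two. If $D$ is nowhere positive definite, the same conclusion follows by considering $D+\epsilon\one$ and letting $\epsilon\to0$.

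Let $\mu_{\min}$ and $\mu_{\max}$ be the smallest and largest values of $|\mu|$ on this interval. We obtain
\begin{equation}
g+\frac{2\mu_{\min}^2}{M_{00}}\ \le\ y\cos2\theta\ \le\ g+\frac{2\mu_{\max}^2}{M_{00}}\,.
\label{new}
\end{equation}
This is the new bound. Its left side is never weaker than Eq.~(\ref{glss}), and is strictly stronger whenever the two middle roots have the same sign. Its right side has no counterpart in Ref.~\cite{GLSS}. It gives a lower bound on $|2\theta|$ whenever it is smaller than $y$. It also bounds the penguin amplitude from below, since $|P_0\sin\alpha|^2=\frac14B^{+-}(1-y\cos2\theta)$.

No better bound follows from the CP-even moments and $\adir$. Indeed, take any $\mu$ in $[\mu_-,\mu_+]$ and define $m_0,m_1$ by Eq.~(\ref{m}). Every positive semidefinite $2\times2$ matrix is the Gram matrix of two vectors in the plane, so there exist $d_0,d_1$ with $\re(d_\lambda d_\sigma^*)=D_{\lambda\sigma}$. These amplitudes reproduce all the CP-even moments. A common rotation of $d_0$ and $d_1$ preserves the moments and, by Eq.~(\ref{theta}), makes $\adir$ take every value with $(\adir)^2\le1-(g+2\mu^2/M_{00})^2$. Thus a given $\adir$ adds to Eq.~(\ref{new}) only the condition $|\cos2\theta|\le1$.

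We next include the CP-odd amplitude, which turns the bound into a determination. The vectors $W_0,W_1,W_2$ and $e=(0,ie^{i\phi})$ form an orthonormal basis of $\mathbb R^4$. Write the components of the $U_\lambda$ as $X_{\lambda\sigma}=U_\lambda\cdot W_\sigma$ and $w_\lambda=U_\lambda\cdot e$. The untagged data are reproduced if and only if the real $3\times3$ matrix $X$ and the real vector $w$ satisfy
\begin{equation}
X+X^T=2H\,,\qquad XX^T+ww^T=M\,.
\label{system}
\end{equation}
These are twelve equations in twelve unknowns. Each solution fixes all the amplitudes; in particular,
\begin{equation}
m_0=X_{00}+iX_{01}\,,\qquad d_0=e^{i\phi}(X_{02}+iw_0)\,.
\label{md}
\end{equation}

To solve Eq.~(\ref{system}), introduce the measured matrix polynomial
\begin{equation}
G(x)=M-2xH+x^2\one\,,\qquad p(x)=\det G(x)\,.
\end{equation}
Then Eq.~(\ref{system}) says that
\begin{equation}
G(x)=F(x)F(x)^T+ww^T\,,\qquad F(x)=X-x\one\,.
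\label{fact}
\end{equation}
So $G(x)$ must be positive semidefinite for all real $x$, which is the matrix form of the closure of the isospin triangles. We assume that the six roots $x_k$ of $p$ are distinct. A real root of a nonnegative polynomial is multiple, so none of the roots is real, and $G(x)$ is positive definite on the real axis.

Factorizations of this type are known in real algebraic geometry. Blekherman, Plaumann, Sinn and Vinzant \cite{BPSV} showed that they exist. Hanselka and Sinn \cite{HS} showed that for square-free $p$ they correspond, up to orthogonal transformations, to the ways of writing $p$ as a sum of two squares. For a sextic there are four. We need the solutions explicitly, and give a direct derivation based on the spectral data of $G$, a standard tool for matrix polynomials \cite{GLR}.

Label the roots so that $x_{k+3}=x_k^*$. At a simple root the adjugate matrix $\adj G(x_k)$ is symmetric and has rank one. We can therefore write
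\begin{equation}
\adj G(x_k)=-\tau_k\tau_k^T\,,\qquad \tau_{k+3}=\tau_k^*\,,
\end{equation}
which fixes each of the complex vectors $\tau_1,\tau_2,\tau_3$ up to a sign. For each choice of these signs, form the real vectors
\begin{equation}
t_j=\sum_{k=1}^6\frac{x_k^j\,\tau_k}{p'(x_k)}\,,\qquad j=0,\dots,4\,.
\end{equation}
We claim that the solutions of Eq.~(\ref{system}) are exactly
\begin{equation}
X^T=(t_1\ t_2\ t_3)\,(t_0\ t_1\ t_2)^{-1}\,,\qquad w=X^Tt_3-t_4\,,
\label{sol}
\end{equation}
where the $t_j$ are the columns of the matrices shown.

For the proof, write $\langle h\rangle=\sum_kh_k/p'(x_k)$ for any six values with $h_{k+3}=h_k^*$. These are the values at the $x_k$ of a unique real polynomial $h$ of degree at most five. By Lagrange's formula, $\langle h\rangle$ is its coefficient of $x^5$. It follows that $h$ has degree at most two if and only if $\langle h\rangle=\langle xh\rangle=\langle x^2h\rangle=0$. In that case $\langle x^3h\rangle$ is its coefficient of $x^2$.

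First, the inverse in Eq.~(\ref{sol}) exists. Suppose that a real vector $v$ is orthogonal to $t_0,t_1,t_2$. Then $v^T\tau_k=h(x_k)$ for a real polynomial $h$ of degree at most two. The polynomial $h^2+v^T(\adj G)v$ has degree at most four and vanishes at all six roots, so it is zero. As $\adj G$ is positive definite on the real axis, $v=0$.

Second, Eq.~(\ref{sol}) states that $X^Tt_j=t_{j+1}$ for $j=0,1,2$, and defines $w$. By the interpolation criterion above, it is equivalent to the existence of a real vector polynomial $r$ such that
\begin{equation}
(X^T-x_k\one)\,\tau_k=r(x_k)\quad\text{for all }k\,,\qquad r(x)=wx^2+r_1x+r_0\,.
\label{lin}
\end{equation}

Third, every solution of Eq.~(\ref{system}) has this form. Given $X$ and $w$, put $r=(\adj F)\,w$, whose coefficient of $x^2$ is $w$. For real $x$ with $F$ invertible, let $v=F^{-1}w$. Then $G=F(\one+vv^T)F^T$, so that
\[
p=(\det F)^2(1+v^Tv)\,,\qquad F^TG^{-1}F=\one-\frac{vv^T}{1+v^Tv}\,.
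\]
Multiplying these gives
\begin{equation}
F^T(\adj G)\,F=p\,\one-rr^T\,.
\end{equation}
Both sides are polynomials, so this holds for all complex $x$. At $x=x_k$ it gives $F(x_k)^T\tau_k=\pm r(x_k)$. Absorbing the sign into $\tau_k$ yields Eq.~(\ref{lin}).

Fourth, every choice of signs gives a solution. The residue of $G^{-1}$ at $x_k$ is $-\tau_k\tau_k^T/p'(x_k)$, and at infinity
\[
G^{-1}=\frac{\one}{x^2}+\frac{2H}{x^3}+\frac{4H^2-M}{x^4}+\dots
\]
Summing the residues of $x^jG^{-1}$, we find
\begin{equation}
\langle x^j\tau\tau^T\rangle=0\,,\ \ -\one\,,\ \ -2H\,,\ \ M-4H^2
\qquad\text{for }j=0,1,2,3\,.
\end{equation}
Since $r$ has degree at most two, $\langle rr^T\rangle=0$ and $\langle x\,rr^T\rangle=ww^T$. Inserting Eq.~(\ref{lin}) into these two relations gives
\begin{equation}
X+X^T-2H=0\,,\qquad M-(2H-X^T)(2H-X)=ww^T\,.
\end{equation}
Together these are Eq.~(\ref{system}), which completes the proof.

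Reversing all three signs leaves $X$ unchanged and reverses $w$. There are thus at most eight solutions $(X,w)$, and at most four matrices $X$. From Eqs.~(\ref{theta}) and (\ref{md}),
\begin{equation}
y\cos2\theta=g+\frac{2X_{01}^2}{M_{00}}\,,\qquad
\adir+iy\sin2\theta=\frac{2\zeta e^{-i\phi}}{M_{00}}\,,
\label{final}
\end{equation}
where $\zeta=(X_{00}+iX_{01})(X_{02}-iw_0)$. Hence the untagged data leave at most four values of $|2\theta|$. Each solution also predicts the direct asymmetries of both neutral modes.

The improvement on Eq.~(\ref{glss}) is strict for almost all data. The map $(X,w)\mapsto(H,M)$ is a polynomial map from $\mathbb R^{12}$ to $\mathbb R^{12}$, so the images of the hyperplanes $X_{01}=0$ and $X_{02}=0$ have measure zero. So does the set on which $p$ has a repeated root, because the example below shows that the discriminant is not identically zero. Outside these sets every solution has $X_{01}\neq0$ and $\zeta\ne0$. It then satisfies $y\cos2\theta>g$, and also $\theta\neq0$ for all but finitely many $\phi$.

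Now suppose that $\adir$ is measured and that $g>0$, as is the case in $B\to\rho\rho$. Then $\cos2\theta>0$, and by Eq.~(\ref{final}) two solutions with the same $\zeta$ have the same $\theta$. Two solutions with different $\zeta$ predict the same $\adir$ for only two values of $\phi$. Apart from finitely many values of $\phi$, therefore, $|2\theta|$ is determined uniquely. The mixing-induced asymmetry $y\sin(2\alpha+2\theta)$ then gives at most four values of $\alpha$ in $[0,\pi)$, in place of the usual eight.

It remains to consider a real ratio $c_\parallel/c_0=\kappa$, as predicted by naive factorization. In this case put $A_1=A_\parallel-\kappa A_0$, so that $W_1=0$, and keep $c_0=1$ and $c_2=e^{i\phi}$. Equation~(\ref{H}) now gives $U_1\cdot W_\sigma=2H_{1\sigma}$. All scalar products among $U_0,U_1,U_2,W_0,W_2$ are thus measured, except for $s=U_0\cdot W_2$ and $U_2\cdot W_0=2H_{02}-s$. The Gram determinant of five vectors in $\mathbb R^4$ vanishes. Here it is a quartic in $s$ with leading coefficient $M_{11}$, so if $M_{11}\neq0$ there are at most four values of $s$. For each of them, $m_0=H_{00}+i\mu$ and $d_0=e^{i\phi}(s+i\nu)$, where
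\begin{equation}
\begin{aligned}
M_{00}-H_{00}^2-s^2&=\mu^2+\nu^2\,,\\
\tfrac12M_{00}\,\adir&=(H_{00}s+\mu\nu)\cos\phi+(\mu s-H_{00}\nu)\sin\phi\,.
\end{aligned}
\end{equation}
If $H_{00}\neq0$, the right side of the second equation is not constant on any circle of positive radius about the origin. The two equations then have at most four solutions $(\mu,\nu)$. So $\theta$ is still fixed up to a finite ambiguity, and no strong phase between the tree amplitudes is required.

To compare the new results with the earlier bounds, we use an exactly solvable example, which is not a fit to data. In the basis (\ref{basis}), take $\tan\phi=249/53$ and
\begin{equation}
X=\begin{pmatrix}0.80&0.09&0.06\\0.07&0.80&0.06\\-0.06&-0.06&0.90\end{pmatrix},\qquad
w=\begin{pmatrix}0.02\\0.06\\-0.03\end{pmatrix}.
\label{ex}
\end{equation}
This gives $\adir=0$, $B^{+-}/B^{+0}=1.3042$, $B^{00}/B^{+0}=0.0521$ and
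\begin{equation}
M=\begin{pmatrix}0.6521&0.1328&0\\0.1328&0.6521&0\\0&0&0.8181\end{pmatrix},\qquad
H=\begin{pmatrix}0.80&0.08&0\\0.08&0.80&0\\0&0&0.90\end{pmatrix}.
\end{equation}
With $u=100\mu-8$ one finds $10^8\det D=u^4-370u^2+945$, whose middle roots give $0.0640\le\mu\le0.0960$. The roots of $p$ are distinct:
\[
0.88\pm0.01\sqrt{105}\,i\,,\qquad0.72\pm0.03\,i\,,\qquad0.90\pm0.09\,i\,.
\]
All eight solutions follow from Eq.~(\ref{ex}) by exchanging the labels $0$ and $1$, reversing the sign of the label $2$, and reversing $w$. They have $X_{01}=0.09$ or $0.07$. Two of them have $\adir=0$ and the same $|2\theta|$. The others have $|\adir|\simeq0.09$, $0.10$ or $0.18$. The resulting constraints are shown in Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
Method & Tagged $\rho^0\rho^0$ & $|2\theta|$\\
\hline
Charles, Eq.~(\ref{old}) & no & $\le32.8^\circ$\\
Grossman--Quinn, Eq.~(\ref{old}) & no & $\le26.4^\circ$\\
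GLSS, Eq.~(\ref{glss}) & no & $\le15.7^\circ$\\
Gronau--London, with $a_{\rm dir}^{00}$ & yes & $9.0^\circ$ or $12.8^\circ$\\
CP-even moments, Eq.~(\ref{new}) & no & $7.6^\circ$ to $12.7^\circ$\\
All moments, Eq.~(\ref{final}) & no & $9.0^\circ$\\
\hline
\end{tabular}
\caption{Constraints on $|2\theta|$ for the example (\ref{ex}), assuming exact measurements. Every row uses $\adir=0$.}
\label{tab}
\end{table}

We cannot yet apply the method to data. An untagged amplitude analysis of $B^0\to\rho^0\rho^0$ exists \cite{LHCb}, but the $B^0\to\rho^+\rho^-$ measurement of Ref.~\cite{BelleII} integrates over $\chi$, and we know of no measurement of the interference terms in $\rho^+\rho^-$ or $\rho^+\rho^0$. The sizes of the transverse amplitudes drop out of our formulae, but not out of the errors. These amplitudes are small, so the change of basis (\ref{basis}) magnifies the uncertainties. We have not estimated the event samples required.

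The same magnification applies to violations of our assumptions. The dominant four-quark electroweak penguins are harmless: their $\Delta I=3/2$ part is proportional to the tree operator \cite{GPY}, so they multiply all the $c_\lambda$ by a common factor and shift $\alpha$ by a known amount. Finite-width effects and $\rho$--$\omega$ mixing \cite{FLNQ,GZ} would have to be included in a precise analysis, as would the enhanced photon-penguin contribution to the transverse amplitudes \cite{BRY}. As long as the roots of $p$ stay distinct, the solution (\ref{sol}) depends smoothly on such corrections.

In conclusion, the GLSS bound is optimal for $B\to\pi\pi$, but it does not exhaust the untagged information in $B\to\rho\rho$. The interference of the two CP-even polarizations gives the optimal two-sided bound (\ref{new}). For almost all data, the complete angular distributions fix $|2\theta|$ to at most four values through Eqs.~(\ref{sol}) and (\ref{final}), all strictly inside the GLSS range. The direct asymmetry in $B^0\to\rho^+\rho^-$ generically selects one of them. The only tagged measurement needed to extract $\alpha$ is then that of the longitudinal decay $B^0(t)\to\rho^+\rho^-$.

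\begin{thebibliography}{99}

\bibitem{GL} M. Gronau and D. London, {\it Phys. Rev. Lett.} {\bf 65} (1990) 3381.

\bibitem{CDDN} J. Charles, O. Deschamps, S. Descotes-Genon and V. Niess, {\it Eur. Phys. J.} {\bf C77} (2017) 574, arXiv:1705.02981.

\bibitem{BelleII} I. Adachi {\it et al.} [Belle II Collab.], arXiv:2412.19624.

\bibitem{neutral} B. Aubert {\it et al.} [BaBar Collab.], arXiv:0708.1630; M. Abumusabh {\it et al.} [Belle II Collab.], arXiv:2606.20797.

\bibitem{GQ} Y. Grossman and H.R. Quinn, {\it Phys. Rev.} {\bf D58} (1998) 017504.

\bibitem{Charles} J. Charles, {\it Phys. Rev.} {\bf D59} (1999) 054007.

\bibitem{GLSS} M. Gronau, D. London, N. Sinha and R. Sinha, {\it Phys. Lett.} {\bf B514} (2001) 315.

\bibitem{QS} H.R. Quinn and J.P. Silva, {\it Phys. Rev.} {\bf D62} (2000) 054002, hep-ph/0001290.

\bibitem{Dalseno} J. Dalseno, arXiv:1808.09391.

\bibitem{FLNQ} A.F. Falk, Z. Ligeti, Y. Nir and H. Quinn, {\it Phys. Rev.} {\bf D69} (2004) 011502; M. Gronau and J.L. Rosner, arXiv:1612.08524.

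\bibitem{transversity} I. Dunietz, H.R. Quinn, A. Snyder, W. Toki and H.J. Lipkin, {\it Phys. Rev.} {\bf D43} (1991) 2193.

\bibitem{TP} G. Valencia, {\it Phys. Rev.} {\bf D39} (1989) 3339; M. Gronau and J.L. Rosner, {\it Phys. Rev.} {\bf D84} (2011) 096013.

\bibitem{BPSV} G. Blekherman, D. Plaumann, R. Sinn and C. Vinzant, {\it Int. Math. Res. Not.} (2019) 33.

\bibitem{HS} C. Hanselka and R. Sinn, {\it Math. Z.} {\bf 292} (2019) 83, arXiv:1707.08261.

\bibitem{GLR} I. Gohberg, P. Lancaster and L. Rodman, {\it Matrix Polynomials} (Academic Press, 1982).

\bibitem{LHCb} R. Aaij {\it et al.} [LHCb Collab.], {\it Phys. Lett.} {\bf B747} (2015) 468, arXiv:1503.07770.

\bibitem{GPY} M. Gronau, D. Pirjol and T.M. Yan, {\it Phys. Rev.} {\bf D60} (1999) 034021.

\bibitem{GZ} M. Gronau and J. Zupan, {\it Phys. Rev.} {\bf D71} (2005) 074017.

\bibitem{BRY} M. Beneke, J. Rohrer and D. Yang, {\it Phys. Rev. Lett.} {\bf 96} (2006) 141801.

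\end{thebibliography}
\end{document}
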